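\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gconv}{\operatorname{gconv}}

\title{Convexity in Products of Tripods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Sturmfels, Tang and Yoshida proved that the convex hull of three points in an orthant space of dimension $2d$ can contain a $d$-dimensional simplex. We give a short proof by working in a product of tripods. There the result comes down to the fact that the functions $|t-1|,\ldots,|t-n|$ have their corners at different places. The triangles obtained in this way are full-dimensional. Full-dimensional triangles exist in the space of phylogenetic trees as well.
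\end{abstract}

\noindent{\small {\bf Key words.} CAT(0) space, geodesic triangle, orthant space, phylogenetic tree, tripod.}

\noindent{\small {\bf AMS subject classifications.} 05C05, 52A30, 53C23.}

\section{Introduction}
\label{sec1}

A simplicial complex $\Omega$ on a finite set $V$ is \emph{flag} if every set of pairwise adjacent vertices is a face. Each face $\sigma$ gives an orthant $\OO_\sigma\subset\RR^V$, consisting of the nonnegative vectors supported on $\sigma$. The \emph{orthant space} of a flag complex $\Omega$ is the union
\[
\F_\Omega \,=\, \bigcup_{\sigma\in\Omega}\OO_\sigma .
\]
Distances are measured by the Euclidean lengths of piecewise linear paths inside $\F_\Omega$. By a theorem of Gromov, this metric is CAT(0), so any two points $a,b$ are joined by a unique shortest path $G(a,b)$, their \emph{geodesic}; see \cite[\S 6]{MOP}. A set is \emph{geodesically convex} if it contains the geodesic between any two of its points. The smallest such set containing $a,b,c$ is the \emph{geodesic triangle} $\gconv(a,b,c)$.

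The motivating example is the tree space of Billera, Holmes and Vogtmann \cite{BHV}. A \emph{clade} is a set $\sigma\subset[m]=\{1,\ldots,m\}$ with $2\le|\sigma|<m$. Two clades are \emph{compatible} if they are disjoint or one contains the other. The sets of pairwise compatible clades form a flag complex. Its orthant space has dimension $m-2$. As in \cite{LSTY}, we identify it with the space $\U_m$ of ultrametric trees with $m$ leaves, in the BHV metric.

The main theorem of Lin, Sturmfels, Tang and Yoshida \cite[\S 3]{LSTY} says that, for every $d\geq 1$, some orthant space of dimension $2d$ has a geodesic triangle containing a $d$-simplex. They deduce that $\U_{2d+2}$ has such a triangle. Their proof finds the breakpoints of one side of a specially chosen triangle, joins these to the opposite vertex by means of the formulas of Owen and Provan \cite{OP}, and evaluates a determinant. We know of no other proof for general $d$. Three-dimensional triangles in CAT(0) complexes appear in \cite[\S 4.2]{LMO} and \cite[\S 10]{GLLN}. Lytchak and Petrunin \cite{LP} showed that, in a generic Riemannian manifold, a connected convex set either lies in a geodesic or is full-dimensional. Goodwin \cite{Goo} and Lytchak \cite{Lyt} recently constructed CAT(0) spaces in which three points have a noncompact closed convex hull. Those spaces are two-dimensional cones over infinite graphs.

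The purpose of this note is to simplify the proof in \cite{LSTY}. We keep its plan of joining one vertex to points on the opposite side, but we change the space to one whose geodesics can be read off one coordinate at a time. Section~\ref{sec2} describes that space, a product of tripods. Section~\ref{sec3} proves Theorem~\ref{thm:main}, which contains the theorem of \cite{LSTY}, and derives the statement for trees in Corollary~\ref{cor:trees}. Section~\ref{sec4} is a supplement, not needed for either result. It lowers the number of leaves to the optimal value $d+2$.

\section{Products of Tripods}
\label{sec2}

The \emph{tripod} $Y\subset\RR^3$ is the union of the rays spanned by the unit vectors $e_1,e_2,e_3$. We call these rays \emph{legs}, and we say that the point $he_j$ has \emph{height} $h$. Any two legs form an isometric copy of the real line.

The product $Y^n\subset\RR^{3n}$ is an orthant space of dimension $n$. Indeed, the $3n$ coordinates come in $n$ triples, and the faces of $\Omega$ are the sets that meet each triple at most once. This is a condition on pairs, so $\Omega$ is flag. We write points of $Y^n$ as $x=(x_1,\ldots,x_n)$ with $x_i\in Y$.

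The next lemma is a standard fact about metric products \cite[Proposition I.5.3]{BH}.

\begin{lemma}\label{lem:product}
Let $\gamma=(\gamma_1,\ldots,\gamma_n)$ be a path in $Y^n$ such that each $\gamma_i$ traverses a geodesic of $Y$ at constant speed. Then $\gamma$ traverses a geodesic at constant speed. In particular, midpoints in $Y^n$ are taken coordinatewise.
\end{lemma}

\begin{proof}
Take $[0,1]$ as the time interval, and let $\ell_i$ be the length of $\gamma_i$. Then $\gamma$ has constant speed $\|(\ell_1,\ldots,\ell_n)\|$. By the triangle inequality for integrals, any path $\eta$ with the same endpoints has length
\[
\int_0^1\bigl\|\bigl(\|\eta_1'\|,\ldots,\|\eta_n'\|\bigr)\bigr\|
\;\ge\;
\Bigl\|\Bigl(\int_0^1\|\eta_1'\|,\,\ldots,\int_0^1\|\eta_n'\|\Bigr)\Bigr\|
\;\ge\;\|(\ell_1,\ldots,\ell_n)\|. \qedhere
\]
\end{proof}

\section{Geodesic Triangles}
\label{sec3}

Seen from the third leg of a tripod, the other two legs are folded onto each other: only the height of a point matters. This folding is familiar from statistics on open books \cite{openbook}. It turns uniform motion through the origin into an absolute value function. We let the $n$ coordinates pass through the origin at $n$ different times.

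\begin{theorem}\label{thm:main}
For every $n\ge1$, the $n$-dimensional orthant space $Y^n$ has a geodesic triangle that contains an $n$-simplex. In particular, for every $d\geq 1$, there is an orthant space of dimension $2d$ with a geodesic triangle that contains a $d$-simplex.
\end{theorem}

\begin{proof}
Let $T=\gconv(a,b,c)$, where $a,b,c\in Y^n$ are given by
\[
a_i=i\,e_1,\qquad b_i=(n+1-i)\,e_2,\qquad c_i=n\,e_3\qquad\text{for } i=1,\ldots,n.
\]
Each $a_i$ is at distance $n+1$ from $b_i$. For $0\le t\le n+1$, let $x_i(t)$ move from $a_i$ to $b_i$ at unit speed. By Lemma~\ref{lem:product}, the point $x(t)$ lies on $G(a,b)$. Hence the midpoint $p(t)$ of $x(t)$ and $c$ lies in $T$.

The point $x_i(t)$ is on the first or second leg, at height $|t-i|\le n$. So the midpoint of $x_i(t)$ and $c_i$ is on the third leg, at height $(n-|t-i|)/2$. Thus $p(t)$ lies in the orthant $\OO\simeq\RR^n_{\ge0}$ formed by the $n$ third legs, and its coordinates there are
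\begin{equation}\label{eq:curve}
p(t)\,=\,\tfrac12\bigl(\,n-|t-1|,\;n-|t-2|,\;\ldots,\;n-|t-n|\,\bigr).
\end{equation}

Suppose that a linear form $\sum_i\lambda_i\,p_i(t)$ is constant on $[0,n+1]$. Its slope changes by $-\lambda_i$ at $t=i$, so every $\lambda_i$ is zero. Therefore the curve \eqref{eq:curve} lies in no affine hyperplane, and it contains $n+1$ affinely independent points. Line segments in $\OO$ are geodesics, so $T$ contains the $n$-simplex spanned by these points.

For the second assertion, set $n=2d$ and take a $d$-dimensional face of this simplex.
\end{proof}

\begin{example}
For $n=3$, the points $a,b,c$ have heights $(1,2,3)$, $(3,2,1)$ and $(3,3,3)$, on the first, second and third legs respectively. Their geodesic triangle contains the tetrahedron with vertices
\[
p(0)=\tfrac12(2,1,0),\quad p(1)=\tfrac12(3,2,1),\quad p(2)=\tfrac12(2,3,2),\quad p(3)=\tfrac12(1,2,3).
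\]
\end{example}

To pass to trees, we locate a product of tripods inside $\U_m$. For an orthant space $\F_\Omega\subset\RR^V$ and a subset $W\subset V$, let $\F_W$ be the set of points of $\F_\Omega$ that are supported on $W$. This is the orthant space of the subcomplex induced on $W$.

\begin{lemma}\label{lem:induced}
Every geodesic of $\F_W$ is a geodesic of $\F_\Omega$. Hence three points of $\F_W$ have the same geodesic triangle in both spaces.
\end{lemma}

\begin{proof}
Setting the coordinates outside $W$ to zero maps $\F_\Omega$ onto $\F_W$. This map fixes $\F_W$ and does not increase the length of any path.
\end{proof}

\begin{corollary}\label{cor:trees}
If $m\ge 2d+1$, and in particular if $m=2d+2$, then $\U_m$ has a geodesic triangle that contains a $d$-simplex.
\end{corollary}

\begin{proof}
Let $W$ consist of the $d$ triples of clades
\[
[2i-1]\cup\{2i\},\qquad [2i-1]\cup\{2i+1\},\qquad \{2i,\,2i+1\}\qquad\text{for } i=1,\ldots,d.
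\]
Two clades in the same triple are incompatible. If $j<i$, then each clade in the $j$-th triple is a subset of $[2i-1]$, so it is compatible with all three clades in the $i$-th triple. Hence $\F_W=Y^d$. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:induced}.
\end{proof}

\section{Full Dimension in Tree Space}
\label{sec4}

Since $\U_m$ has dimension $m-2$, a $d$-simplex requires at least $d+2$ leaves. We show that this many suffice. Here we return to the two caterpillar trees used in \cite[\S 3]{LSTY}, with different edge lengths. The geodesics below are instances of those described in \cite{OP}, but we verify them directly.

\begin{proposition}\label{prop:full}
For every $d\ge1$, the tree space $\U_{d+2}$ has a geodesic triangle that contains a $d$-simplex.
\end{proposition}

\begin{proof}
Let $W$ consist of the two chains of clades
\[
\sigma_i=[i+1]\quad\text{and}\quad \tau_i=[i+2]\setminus\{2\}\qquad\text{for } i=1,\ldots,d.
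\]
The clades $\sigma_i$ and $\tau_j$ are compatible exactly when $j<i$. So $\F_W$ is the union of the orthants $\OO_0,\ldots,\OO_d$, where $\OO_k$ is indexed by $\tau_1,\ldots,\tau_k,\sigma_{k+1},\ldots,\sigma_d$. By Lemma~\ref{lem:induced} we may work in $\F_W$. We write its points as $(u,v)\in\RR^d\times\RR^d$, where $u_i$ is the coordinate of $\sigma_i$ and $v_i$ that of $\tau_i$. Put $c=(0,\mathbf 1)$, with $\mathbf 1=(1,\ldots,1)$.

For $r\in[d+1]$, define $y,x\in\RR^d$ by
\[
y_i=\max(i,r)\qquad\text{and}\qquad x=(t,2,3,\ldots,d),
\]
where $t\ge1$ is determined by $\|x\|=\|y\|$. Set $q^r=(x,0)$. As $t$ increases with $r$, all the points $q^r$ lie on the line segment in $\OO_0$ from $a=q^1$ to $b=q^{d+1}$.

We fix $r$ and find $G(q^r,c)$. Let $w=\mathbf 1+y$ and $z_i=x_iw_i/y_i$. For $i>r$ we have $x_i=y_i$, and hence $z_i=w_i$ and $\sum_{i\le r}x_i^2=\sum_{i\le r}y_i^2$. For $i\le r$ the ratio $w_i/y_i$ does not depend on $i$. Also, $x_i\le y_i$ for $i\ge2$. These facts give
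\begin{equation}\label{eq:zw}
\|z\|=\|w\|,\qquad \langle z,x\rangle=\langle w,y\rangle,\qquad 0<z_i\le w_i\ \text{ for } i\ge2.
\end{equation}
Writing $(\cdot)^+$ for the coordinatewise positive part, consider the path
\[
\gamma(s)=\bigl(\,(x-sz)^+,\;(sw-y)^+\,\bigr),\qquad 0\le s\le1,
\]
from $q^r$ to $c$. It exchanges $\sigma_i$ for $\tau_i$ at time $y_i/(1+y_i)$. These times are weakly increasing in $i$, so $\gamma$ stays in $\F_W$. All exchanges with $i\le r$ happen at the same moment. The speed of $\gamma$ is $\|z\|$ before that moment and $\|w\|$ after it, so its length is $\|w\|$.

No path in $\F_W$ from $q^r$ to $c$ is shorter. Indeed, let $\varphi(u,v)=\langle z,u\rangle-\langle w,v\rangle$. By \eqref{eq:zw}, the restriction of $\varphi$ to each $\OO_k$ has gradient of norm at most $\|w\|$, while
\[
\varphi(q^r)-\varphi(c)\,=\,\langle w,y\rangle+\langle w,\mathbf 1\rangle\,=\,\|w\|^2 .
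\]

It follows that $\gconv(a,b,c)$ contains the point
\[
\gamma\Bigl(\frac{d+1}{d+2}\Bigr)\,=\,\Bigl(0,\ \frac{(d+1)\mathbf 1-y}{d+2}\Bigr)\,\in\,\OO_d
\]
for each $r\in[d+1]$. Passing from $r$ to $r+1$ adds $e_1+\cdots+e_r$ to $y$. These $d$ increments are linearly independent, so the $d+1$ points span a $d$-simplex in $\gconv(a,b,c)\cap\OO_d$.
\end{proof}

\end{document}
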